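\documentclass[journal,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{defn}{\bf Definition}
\newtheorem{thm}{\bf Theorem}
\newtheorem{rem}{\bf Remark}
\newtheorem{cor}{\bf Corollary}
\newtheorem{ex}{\bf Example}
\newcommand{\av}{\mathsf{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title{The Diversity-Multiplexing Tradeoff of MIMO Half-Duplex Relay Channels with One or Many Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diversity-multiplexing tradeoff (DMT) is studied for a fully connected, quasi-static, Rayleigh faded network with an $m$-antenna source, an $n$-antenna destination and any number of multi-antenna half-duplex relays, whose schedule may depend on the channel. Let the largest relay have $k_{\max}$ antennas and the other relays $K'$ in total. If $k_{\max}\le 3(K'+|m-n|)+1$, the DMT is shown to equal the full-duplex DMT at every multiplexing gain. It is achieved by two alternating groups of relays with one channel dependent switching time. For $m=n$ the condition is also necessary, so that half-duplex operation is free of loss exactly when no relay holds more than $(3K+1)/4$ of the $K$ relay antennas. For a single relay, Karmakar and Varanasi expressed the DMT as an optimization problem and made two conjectures about its solution. That problem is solved here in closed form for all numbers of antennas, and the channels that attain the full-duplex DMT are determined exactly. Both conjectures turn out to be false.
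\end{abstract}

\section{Introduction}

Relays improve the reliability of a fading link, but a half-duplex (HD) relay must divide its time between listening and transmitting. The cost of this constraint at high signal-to-noise ratio (SNR) is measured by comparing the diversity-multiplexing tradeoff (DMT) of Zheng and Tse \cite{ZT} with that of the same network with full-duplex (FD) relays. The schedule of the relays is called \emph{static} if it is fixed in advance and \emph{dynamic} if it may depend on the channel. This paper concerns the dynamic MIMO half-duplex relay channel (HD-RC) with any number of relays.

When all nodes have one antenna, Pawar, Avestimehr and Tse \cite{PAT} showed that the quantize-map-and-forward (QMF) scheme of \cite{ADT} attains the FD DMT with a static schedule. Their result covers one relay, and also several relays that do not hear each other. Optimal tradeoffs for other special multi-relay topologies appear in \cite{OBK,SBK}. For one multi-antenna relay, Yuksel and Erkip \cite{YE} proved the optimality of compress-and-forward, and L\'ev\^eque, Vignat and Yuksel \cite{LVY} computed the static DMT. Links of unequal strength and local channel knowledge were treated, for small numbers of antennas, in \cite{NPTN,KOD}.

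The closest work is that of Karmakar and Varanasi \cite{KV}. They characterized the dynamic DMT of the single-relay $(m,k,n)$ channel, with $m$, $k$ and $n$ antennas at the source, relay and destination, by a two-variable optimization problem. They solved it for the $(1,k,1)$ and $(n,1,n)$ channels. On numerical evidence they conjectured that the HD and FD tradeoffs coincide whenever $m>n\ge k$ (their Conjecture~1), and that a certain closed form upper bound is tight when $m=n$ (their Conjecture~2). They left the case of several relays as an open problem.

The results of this paper are as follows.
\begin{itemize}
\item The DMT is obtained for any number of relays and any numbers of antennas satisfying $k_{\max}\le 3(K'+|m-n|)+1$, and it equals the FD DMT (Theorem~\ref{thm:multi}). This includes every network with two or more identical relays. For $m=n$ the condition is necessary as well, and the DMT of \emph{every} such network is found for multiplexing gains above $n-\frac12$.
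\item For one relay and all $(m,k,n)$, the DMT is given as the minimum of finitely many explicit functions of the multiplexing gain (Theorem~\ref{thm:closed}). Conjecture~2 of \cite{KV} fails on the $(5,6,5)$ channel.
\item The $(m,k,n)$ HD-RC attains the FD DMT if and only if $k$ is at most an explicit number $\kappa(m,n)$ (Theorem~\ref{thm:kappa}). For instance, $\kappa(n+1,n)=4$ for every $n$, so Conjecture~1 of \cite{KV} fails on the $(6,5,5)$ channel.
\end{itemize}

Letting two relays take turns is the known technique of successive relaying; see, e.g., \cite{FWTP}. The difficulty lies in the analysis, which involves many overlapping channel matrices. We avoid their joint eigenvalue density by a tail bound that extends the interpretation in \cite{ZT} of diversity as the codimension of a rank condition.

Section~\ref{sec:model} gives the model and the tail bound. Section~\ref{sec:multi} treats any number of relays. Sections~\ref{sec:closed} and~\ref{sec:kappa} treat one relay, and Section~\ref{sec:concl} states what remains open. The longer proofs are in the appendices.

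\emph{Notations:} $x^+=\max\{x,0\}$, and $G^\dagger$ is the conjugate transpose of $G$. The point-to-point DMT $d_{m,n}(r)$ is the piecewise linear function with value $(m-r)(n-r)$ at the integers $0\le r\le\min\{m,n\}$. The piecewise linear function on $\mathbb R$ that interpolates $x^2$ at the integers is denoted by $q(x)$, and $\epsilon(x)=q(x)-x^2$.

\section{System model and preliminaries}
\label{sec:model}

A source $S$ with $m$ antennas communicates with a destination $D$ with $n$ antennas, helped by $N\ge1$ relays with $k_1,\dots,k_N$ antennas. Put
\[
K=\sum_i k_i,\qquad k_{\max}=\max_i k_i,\qquad K'=K-k_{\max}.
\]
At any time a relay either listens or transmits, with all of its antennas. Every transmitting node is heard by every listening node. The channel coefficients, denoted collectively by $\mathcal H$, are i.i.d.\ $\mathcal{CN}(0,1)$ and constant over a codeword. The noise is i.i.d.\ $\mathcal{CN}(0,1)$, and each node has a short-term power constraint $\rho$. As in \cite{KV}, the relays and the destination know $\mathcal H$, the source does not, and the block length is unrestricted. The DMT $d^*(r)$ is the best SNR exponent of the error probability at rate $r\log\rho$.

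Let $\mathcal T$ be the set of transmitting relays and $\Omega$ the set of relays on the source side of a cut. Let $H_{\Omega,\mathcal T}$ be the channel matrix from $S$ and $\Omega\cap\mathcal T$ to $D$ and the relays outside $\Omega\cup\mathcal T$. A schedule is a probability vector $\lambda=(\lambda_{\mathcal T})$. Define
\[
I_{\mathcal T}(\Omega)=\log\det\big(I+\rho H_{\Omega,\mathcal T}H_{\Omega,\mathcal T}^\dagger\big),\qquad
C_\lambda=\min_\Omega\sum_{\mathcal T}\lambda_{\mathcal T}I_{\mathcal T}(\Omega),\qquad C=\max_\lambda C_\lambda .
\]
We use the following known facts; see \cite[Sec.~VIII]{ADT}, \cite[Thm.~2.3]{OD} and \cite{CTK}. There is a constant $c_0$, depending only on the numbers of antennas, such that no rate above $C+c_0$ is achievable. For every schedule $\lambda$, QMF achieves all rates below $C_\lambda-c_0$, with a source codebook that depends neither on $\mathcal H$ nor on $\lambda$. Hence, by the outage argument of \cite{ZT} and \cite[Sec.~III]{KV},
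\begin{equation}\label{eq:outage}
d^*(r)=\lim_{\rho\to\infty}-\frac{\log\Pr\{C<r\log\rho\}}{\log\rho}.
\end{equation}
The constant $c_0$ is immaterial because all the exponents obtained below are continuous in $r$. Values at the ends of the range of $r$ are understood by continuity.

Reversing all links and exchanging $S$ and $D$ leaves $C$ unchanged. We therefore assume $m\ge n$ throughout, and write $\Delta=m-n$ and $z=n-r$. The FD DMT is the smallest point-to-point DMT of a cut \cite{ADT}, which here is
\begin{equation}\label{eq:fd}
d^{\rm FD}(r)=d_{m+K,n}(r)=\phi(z),\qquad \phi(z)\triangleq q(z)+(K+\Delta)z .
\end{equation}
Clearly $d^*\le d^{\rm FD}$. Two further comparisons follow from the monotonicity of $\log\det(I+\rho GG^\dagger)$ under taking submatrices.
\begin{itemize}
\item[(M1)] Switching off relay antennas cannot increase $C_\lambda$.
\item[(M2)] Merging a set $\mathcal A$ of relays into the source cannot decrease $C_\lambda$. Indeed, in each state the matrix of a cut $\Omega$ of the merged network contains that of the cut $\Omega\cup\mathcal A$ of the original one.
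\end{itemize}

\subsection{Integer-valued random variables}

Let $\tau$ be uniform on $(0,1)$, and let $\av$ denote the average over $\tau$ alone. Bold letters denote bounded integer-valued functions of $\tau$. The corresponding plain letters denote their means, so that $x=\av\bx$.

\begin{lemma}\label{lem:q}
The function $q$ is even and convex, and it has the following properties.
\begin{itemize}
\item[i.] $\max\{|x|,x^2\}\le q(x)\le x^2+\frac14$, and $q(x+j)=q(x)+2jx+j^2$ for integers $j$.
\item[ii.] $\av\bx^2\ge q(x)$, with equality if $\bx$ takes at most two consecutive values.
\item[iii.] $q(x+y)\le q(x)+q(y)+2xy$ for all real $x,y$.
\item[iv.] $q(x+y)-q(x)\ge y\max\{1,x+y\}$ for $x,y\ge0$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Part i is immediate. Part ii is Jensen's inequality, since $\bx^2=q(\bx)$. For iii, apply ii to the sum of two independent variables that attain equality in ii for $x$ and for $y$. For iv, convexity and $q(0)=0$ give $q(x)\le\frac{x}{x+y}q(x+y)$ when $x+y>0$; now use i.
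\end{IEEEproof}

\subsection{Joint tail of the ranks of overlapping channel matrices}

For $\rho>1$, let $\br(G)$ be the number of eigenvalues of $G^\dagger G$ that exceed $\rho^{-\tau}$. Comparing the contributions of each eigenvalue gives
\begin{equation}\label{eq:rank}
\log\det(I+\rho GG^\dagger)\ge(\log\rho)\,\av\br(G).
\end{equation}
By interlacing, appending a row or a column to $G$ raises $\br(G)$ by $0$ or $1$.

\begin{defn}
A \emph{tree} is a finite list $G_1,G_2,\dots$ of matrices of channel coefficients with the following properties. Each $G_\nu$ arises from a parent $G_{\nu'}$, $\nu'<\nu$, by appending $\ell_\nu\ge0$ rows, or $\ell_\nu$ columns, of length $w_\nu$. The parent of $G_1$ is an empty matrix. No coefficient is appended twice. The \emph{cost} of the tree is
\begin{equation}\label{eq:cost}
\mathbf f=\sum_\nu\big(w_\nu-\br(G_\nu)\big)\big(\ell_\nu-\br(G_\nu)+\br(G_{\nu'})\big).
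\end{equation}
\end{defn}

Both factors of every term in \eqref{eq:cost} are nonnegative.

\begin{lemma}\label{lem:tree}
For every tree and every $\theta\in(0,1)$ there is a constant $c_\theta$ such that $\Pr\{\av\mathbf f\ge d\}\le c_\theta\,\rho^{-\theta d}$ for all $d\ge0$ and $\rho>1$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:tree}.
\end{IEEEproof}

\section{DMT of the MIMO HD-RC with any number of relays}
\label{sec:multi}

\begin{thm}\label{thm:multi}
\begin{itemize}
\item[i.] If
\begin{equation}\label{eq:cond}
k_{\max}\le3(K'+\Delta)+1,
\end{equation}
then $d^*(r)=d_{m+K,n}(r)$ for $0\le r\le n$. This DMT is achieved by QMF with the relays divided into two fixed groups, one of which transmits while the other listens. Only the switching time depends on the channel.
\item[ii.] If $m=n$, then for arbitrary $k_1,\dots,k_N$,
\[
d^*(r)=\min\{K+1,\,4K'+2\}\,(n-r),\qquad n-\tfrac12<r\le n .
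\]
Consequently, for $m=n$ the HD and FD tradeoffs coincide if and only if $4k_{\max}\le3K+1$.
\end{itemize}
\end{thm}

We first prove the upper bound in part ii and then the lower bounds.

\subsection{An upper bound on the DMT}

Let $m=n$ and $0<z<\frac12$, and fix $\eta\in(2z,1)$. Let relay $1$ be a largest relay. Write $H_{SD}$ for the direct link, and $H_{Si}$, $H_{iD}$ for the links from $S$ to relay $i$ and from relay $i$ to $D$. Let $\xi$ and $\psi$ be unit right and left singular vectors for the smallest singular value $\sigma$ of $H_{SD}$. Consider the event
\begin{equation}\label{eq:event}
\sigma^2\le\rho^{-\eta},\qquad \|H_{Si}\xi\|^2\le\rho^{-\eta}\ \text{ and }\ \|\psi^\dagger H_{iD}\|^2\le\rho^{-\eta}\quad\text{for all }i\ne1 .
\end{equation}
The number $\sigma^2$ is at most the squared distance of one column of $H_{SD}$ from the span of the others, which is a unit exponential variable. Given $H_{SD}$, the other vectors in \eqref{eq:event} have $2K'$ independent $\mathcal{CN}(0,1)$ entries in all. So the event has probability at least a constant times $\rho^{-(2K'+1)\eta}$. This remains true if we also require all channel coefficients to be at most $\log\rho$ in modulus.

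The cut around the source has a matrix with $n$ columns, so its value in any state is at most $(n+o(1))\log\rho$. When relay $1$ transmits, this matrix maps $\xi$ to a vector of squared norm at most $N\rho^{-\eta}$, and the value is at most $(n-\eta+o(1))\log\rho$. The same bounds hold for the cut around the destination, with the smaller one applying when relay $1$ listens.

In any schedule, relay $1$ either transmits or listens for at least half of the time. Hence $C\le(n-\eta/2+o(1))\log\rho<r\log\rho$ for large $\rho$. Letting $\eta\downarrow2z$ gives $d^*(r)\le(4K'+2)z$. The bound $d^*(r)\le(K+1)z$ follows from \eqref{eq:fd}.

\begin{rem}
For a static schedule it is known in advance which of the two cuts to use, so only one of the two families of conditions on the relays in \eqref{eq:event} is needed. The static DMT is therefore at most $(2K'+2)z$. Thus, for $m=n$ and $K'+1<k_{\max}\le3K'+1$, the FD DMT is attained, but not by any static schedule.
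\end{rem}

\subsection{A lower bound on the DMT via QMF with two alternating groups}

The proof rests on the following inequality, in which no channel appears.

\begin{lemma}\label{lem:key}
Let $z>0$, and let $c_1,c_2,J\ge0$ and $M\le3(c_1+c_2)+2J+1$ be integers. Suppose that $\bx_i\ge\max\{-c_i,\bu_i-M\}$ for $i=1,2$, and that the means satisfy
\begin{equation}\label{eq:cross}
u_1,u_2\ge z,\qquad (u_1-z)(u_2-z)\ge(z-x_1)^+(z-x_2)^+ .
\end{equation}
Then
\begin{equation}\label{eq:key}
\av\Big[\bu_1^2-\bu_1\bu_2+\bu_2^2+\sum_{i=1}^2(\bx_i+c_i)(M-\bu_i+\bx_i)\Big]+\sum_{i=1}^2(c_i+J)(u_i-z)\ \ge\ q(z)+Mz .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:key}.
\end{IEEEproof}

We now prove part i of Theorem~\ref{thm:multi}. Fix $0<z<n$.

{\bf Step 1: Choice of the groups.} The network arises, by merging as in (M2), from one with $n$ source antennas and $\Delta$ additional single-antenna relays. That network has the same function $\phi$ and also satisfies \eqref{eq:cond}. So we may assume that $m=n$ and $4k_{\max}\le3K+1$.

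We divide the relays into two groups (one may be empty) whose antenna totals $K_1,K_2$ are both at least $(K-1)/4$. If $k_{\max}\ge(K-1)/4$, a largest relay alone forms the first group. Otherwise we add relays to the first group until its total first reaches $(K-1)/4$; the total is then below $(K-1)/2$. In both cases
\begin{equation}\label{eq:groups}
K_1\le3K_2+1,\qquad K_2\le3K_1+1 .
\end{equation}
In \emph{state} $i$, group $i$ listens and the other group transmits. State $1$ is used for a fraction $t$ of the time and state $2$ for the rest. Writing $I_1,I_2$ for the cut values in the two states, put
\[
L_\Omega(t)=n-\frac{tI_1(\Omega)+(1-t)I_2(\Omega)}{\log\rho}.
\]
With the best choice of $t$, an outage occurs only if $\max_\Omega L_\Omega(t)\ge z$ for every $t\in[0,1]$. Assume from now on that this is the case.

{\bf Step 2: Two nested cuts cause the outage.} We claim that there are cuts $\Omega\subseteq\Omega'$, possibly equal, such that
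\begin{equation}\label{eq:pair}
\max\{L_\Omega(t),L_{\Omega'}(t)\}\ge z\qquad\text{for all }t\in[0,1].
\end{equation}
Each $I_i$ is submodular in $\Omega$ \cite{PE}. Indeed, with independent Gaussian inputs it is the joint entropy of the inputs and outputs on the destination side, minus a sum of single-node terms.

Let $t^*$ minimize $\max_\Omega L_\Omega(t)$, and call a cut active if it attains the maximum at $t^*$. By submodularity, the intersection of two active cuts is active. If $t^*\in\{0,1\}$, some active $L_\Omega$ has its minimum over $[0,1]$ at $t^*$, and we take $\Omega'=\Omega$. Otherwise there are an active cut of slope $\ge0$ and an active cut of slope $\le0$. Their intersection, together with one of them, is a nested active pair with one slope $\ge0$ and one slope $\le0$. This proves \eqref{eq:pair}.

Call $n-\br(G)$ the \emph{deficiency} of $G$; it may be negative. Name the deficiencies of the four matrices of the two cuts as follows:
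\[
\begin{array}{c|cc}
 &\text{state }1&\text{state }2\\ \hline
\Omega&\bx_1&\bu_2\\
\Omega'&\bu_1&\bx_2
\end{array}
\]
By \eqref{eq:rank} and \eqref{eq:pair}, at each $t$ at least one of the affine functions $tx_1+(1-t)u_2$ and $tu_1+(1-t)x_2$ is at least $z$. If one of them is at least $z$ on all of $[0,1]$, we use its cut as both $\Omega$ and $\Omega'$, and \eqref{eq:cross} holds trivially.

Otherwise one function is below $z$ at $t=1$ and the other is below $z$ at $t=0$. As \eqref{eq:groups} is symmetric, we may exchange the labels of the groups so that $x_1,x_2<z\le u_1,u_2$. The second function is below $z$ for $t<t_0=(z-x_2)/(u_1-x_2)$. By continuity the first is at least $z$ at $t_0$, which is the product inequality in \eqref{eq:cross}. Thus \eqref{eq:cross} holds in all cases.

{\bf Step 3: The tree of the two cuts.} Let $A_i$, $M_i$ and $B_i$ be the numbers of antennas of group $i$ in $\Omega$, in $\Omega'\setminus\Omega$ and outside $\Omega'$, respectively. Build a tree with root $H_{SD}$, of deficiency $\by$, and two branches.
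\begin{itemize}
\item For state $1$, append the $A_2$ columns and then the $B_1$ rows, obtaining a matrix $P_1$. Appending the $M_1$ rows to $P_1$ gives the matrix of deficiency $\bx_1$. Appending instead the $M_2$ columns gives the matrix of deficiency $\bu_1$.
\item For state $2$, append the $A_1$ columns and then the $B_2$ rows, obtaining $P_2$. Appending the $M_1$ columns to $P_2$ gives the matrix of deficiency $\bx_2$. Appending instead the $M_2$ rows gives the matrix of deficiency $\bu_2$.
\end{itemize}
The two states share no link except $H_{SD}$, so no coefficient is appended twice. Put
\[
c_1=A_2,\quad c_2=B_2,\quad J=M_2,\quad M=M_1-M_2,\quad n_1=A_2+B_1+M_2,\quad n_2=A_1+B_2+M_2 .
\]
Then $n_i\ge c_i+J$ and $n_1+n_2+M=K$. Also, \eqref{eq:groups} gives $M\le3(c_1+c_2)+2J+1$.

We bound the terms of the cost \eqref{eq:cost}. The root contributes $\by^2$. Along the path from the root to the matrix of deficiency $\bu_i$, every first factor is at least $\bu_i$, and the second factors are nonnegative with sum $n_i-\by+\bu_i$. So this path contributes at least $\bu_i(n_i-\by+\bu_i)$.

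For the matrix of deficiency $\bx_i$, the first factor is $\bx_i+c_i\ge0$. The deficiency of $P_i$ is at most $\bu_i+M_2$, so the second factor is at least $(M-\bu_i+\bx_i)^+$. Now replace $\bx_i$ by $\max\{\bx_i,\bu_i-M\}$. This leaves $(\bx_i+c_i)(M-\bu_i+\bx_i)^+$ unchanged, makes the positive part unnecessary, and preserves \eqref{eq:cross}. Using also $(\by-\bu_1)(\by-\bu_2)\ge0$, we obtain
\[
\mathbf f\ \ge\ \bu_1^2-\bu_1\bu_2+\bu_2^2+n_1\bu_1+n_2\bu_2+\sum_{i=1}^2(\bx_i+c_i)(M-\bu_i+\bx_i).
\]
Since $n_iu_i\ge n_iz+(c_i+J)(u_i-z)$, Lemma~\ref{lem:key} yields
\[
\av\mathbf f\ge q(z)+(n_1+n_2+M)z=\phi(z).
\]

{\bf Step 4: Conclusion.} An outage forces $\av\mathbf f\ge\phi(z)$ for one of finitely many trees, one for each nested pair of cuts and labeling of the groups. By Lemma~\ref{lem:tree} and the union bound, the outage probability is $O(\rho^{-\theta\phi(z)})$ for every $\theta<1$. This proves part i.

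It remains to prove the lower bound in part ii. If $k_{\max}\le3K'+1$, it is given by part i. Otherwise switch off all but $3K'+1$ antennas of the largest relay. The remaining network has $4K'+1$ relay antennas and satisfies \eqref{eq:cond}, so (M1) and part i give $d^*(r)\ge(4K'+2)z$. This completes the proof of Theorem~\ref{thm:multi}.

\section{A closed form expression for the DMT with one relay}
\label{sec:closed}

Let $N=1$ and $K=k$. Define
\begin{align*}
\mathcal P&=\{(a,b,s):\ a\ge0,\ \ 0\le b,s\le k,\ \ a+b\le m,\ \ a+s\le n\},\\
R(a,b,s)&=a+h(b,s),\qquad h(b,s)=\frac{bs}{b+s},\quad h(0,0)=0,\\
f(a,b,s)&=(m-a)(n-a)+(m-a-b)(k-b)+(n-a-s)(k-s),\\
\Phi(a,b,s)&=f(a,b,s)+\tfrac12\big[\epsilon(b)+\epsilon(s)+\epsilon(a+b)+\epsilon(a+s)\big].
\end{align*}
Here $a$ is the multiplexing gain of the direct link, and $b$ and $s$ are the gains added by the relay when it listens and when it transmits. The next lemma rewrites Theorem~3 of \cite{KV}.

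\begin{lemma}\label{lem:KV}
For $0\le r\le n$, $d^*(r)=\min\{\Phi(p):p\in\mathcal P,\ R(p)\le r\}$. Moreover, each $p\in\mathcal P$ is the mean of an integer point $\mathbf p(\tau)\in\mathcal P$ with $\Phi(p)=\av f(\mathbf p)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:KV}.
\end{IEEEproof}

The problem is described as convex in \cite{KV}. However, $h(b,s)=\min_{0\le t\le1}[t^2b+(1-t)^2s]$ is concave, so the constraint $R\le r$ is reverse convex. Linear programs with one such constraint have a solution on an edge \cite{HJ}, and this principle leads to a closed form.

\begin{thm}\label{thm:closed}
For integers $0\le i,j\le m$ consider the points
\begin{align*}
&\big(r-h(i,j),\ i,\ j\big);\\
&\Big(i,\ j,\ \frac{j(r-i)}{i+j-r}\Big), &&\text{if } 0\le r-i<j;\\
&(a,\ i-a,\ j-a),\quad a=r-\sqrt{(i-r)(j-r)}, &&\text{if } i,j\ge r;\\
&(a,\ i-a,\ j),\quad a=\tfrac12\Big(i+r-\sqrt{(i-r)(i-r+4j)}\Big), &&\text{if } i\ge r;
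\end{align*}
together with their images under exchange of the last two coordinates. Let $\mathcal E(r)$ consist of those that lie in $\mathcal P$. Then the DMT of the $(m,k,n)$ HD-RC is
\[
d^*(r)=\min_{p\in\mathcal E(r)}\Phi(p),\qquad 0\le r\le n .
\]
\end{thm}
\begin{IEEEproof}
Up to an affine function, $\Phi$ equals $\frac12[q(b)+q(s)+q(a+b)+q(a+s)]$. It is therefore convex. It is also affine on each cell into which $\mathcal P$ is cut by the planes where one of $a,b,s,a+b,a+s$ is an integer.

Take a minimizer in Lemma~\ref{lem:KV} and a closed cell containing it. The points of this cell with the same value of $\Phi$ form a polytope whose vertices lie on edges of the cell. The concave function $R$ attains its minimum over this polytope at a vertex $p$. So $p$ is again a minimizer, and at least two of the five forms are integers at $p$.

If $R(p)<r$, then $p$ is a local, hence global, minimizer of $\Phi$ on $\mathcal P$. Now $\Phi\ge(m-a)(n-a)$, and $\Phi$ vanishes at $(n,\min\{k,\Delta\},0)$. So $p$ would have $a=n$ and $R(p)\ge n$, a contradiction. Hence $R(p)=r$.

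Up to exchanging $b$ and $s$, one of the pairs $(b,s)$, $(a,b)$, $(a+b,a+s)$, $(a+b,s)$ is a pair $(i,j)$ of integers. The number $h=r-a\ge0$ satisfies $h^2=(b-h)(s-h)$, where $b-h=a+b-r\ge0$ and $s-h=a+s-r\ge0$. Solving this equation in the four cases gives the four families, in order. The only degenerate case is $a=r\in\mathbb Z$, $b=0$, where $s$ is not determined. There $R$ is constant along the edge, so an endpoint of the edge is also a minimizer, and it belongs to the first family. Conversely, the same equation shows that $R=r$ on $\mathcal E(r)$.
\end{IEEEproof}

\begin{ex}[Conjecture 2 of \cite{KV} is false]
Take $(m,k,n)=(5,6,5)$ and $r=2.7$. The first family contains the point $(69/70,4,3)$. Since $f(1,4,3)=19$ and $f(0,4,3)=33$, we get $d^*(2.7)\le19+14/70=19.2$.

The conjectured value is the minimum of the curves in \cite[Thm.~5]{KV}. Those that are defined at $r=2.7$ are among the following, where $j=1,\dots,4$ and $a_j=3.85-\sqrt{1.3225+2.3j}$:
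\begin{align*}
d_{5,11}(r)&=19.3,\qquad d_{10,10}(2r)=21.4,\\
j^2+d_{5-j,17-j}(r-j/2)&=26,\ \ 21.5,\ \ 19.4,\ \ 19.9,\\
j^2+d_{5-j,11}(a_j)&=19.639\ldots,\ \ 19.419\ldots,\ \ 19.209\ldots,\ \ 20.332\ldots
\end{align*}
All of these exceed $19.2$.
\end{ex}

\section{Achievability of the full-duplex DMT with one relay}
\label{sec:kappa}

For $1\le j\le n$ put
\[
z_j=\frac{j^2}{2j+\Delta},\qquad \kappa_j=2j+2\Delta+\frac{\Delta^2}{j}-\frac{q(z_j)}{z_j},\qquad \kappa(m,n)=\min_{1\le j\le n}\kappa_j .
\]

\begin{thm}\label{thm:kappa}
The $(m,k,n)$ HD-RC with $m\ge n$ satisfies $d^*(r)=d^{\rm FD}(r)$ for all $r\in[0,n]$ if and only if $k\le\kappa(m,n)$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:kappa}.
\end{IEEEproof}

Since $q(x)/x$ is nondecreasing for $x>0$, Lemma~\ref{lem:q}.i gives
\begin{equation}\label{eq:ratio}
x\le q(x)/x\le(j+1)/2\qquad\text{for }0<x\le j/2,\ j\ge1 .
\end{equation}
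It follows that
\begin{equation}\label{eq:kbounds}
\kappa_1=(\Delta+1)^2,\qquad \kappa_j\ge\frac{3j-1}2+2\Delta+\frac{\Delta^2}j,\qquad \kappa_\Delta\le\frac{14}3\Delta\ \text{ if }1\le\Delta\le n .
\end{equation}
In particular, $\kappa(n,n)=1$, $\kappa(n+1,n)=4$ and $\kappa(m,1)=m^2$. For $1\le\Delta\le n$ the threshold lies between $(2+\sqrt6)\Delta-\frac12$ and $\frac{14}3\Delta$, however large $n$ is.

\begin{ex}[Conjecture 1 of \cite{KV} is false]
The $(6,5,5)$ channel has $m>n\ge k$. At the point $(4,2,1)$ the direct link has lost one rank and the relay links are typical. This point gives $d^*(14/3)\le2$, whereas $d^{\rm FD}(14/3)=7/3$. By Theorem~\ref{thm:kappa}, the conjecture fails for all $(n+1,k,n)$ with $5\le k\le n$.
\end{ex}

\begin{cor}\label{cor:nec}
A network with any number of relays attains the FD DMT at all multiplexing gains only if $k_{\max}\le\kappa(m+K',n)$. When $1\le K'+\Delta\le n$, this requires $k_{\max}\le\frac{14}3(K'+\Delta)$.
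\end{cor}
\begin{IEEEproof}
Merge all relays but a largest one into the source. This preserves $d^{\rm FD}$ and, by (M2), does not decrease $d^*$. Now apply Theorem~\ref{thm:kappa} and \eqref{eq:kbounds}.
\end{IEEEproof}

\section{Conclusion}
\label{sec:concl}

A fully connected MIMO network of dynamically scheduled half-duplex relays has the full-duplex DMT unless one relay is much larger than the rest. The exact threshold was found for any number of relays when $m=n$, and for all $m$ and $n$ when there is one relay. In the latter case the whole tradeoff was obtained in closed form.

Two questions remain open for $N\ge2$. One is the exact criterion when $m\ne n$, for which Theorem~\ref{thm:multi} gives a sufficient condition and Corollary~\ref{cor:nec} a necessary one. The other is the complete tradeoff curve when the full-duplex DMT is not attained.

\appendices

\section{Proof of Lemma~\ref{lem:tree}}
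\label{app:tree}

Append the rows and columns one at a time, in the order of the list. Consider a step in which a row $g$ of length $w$ is appended to $G$, giving $G'$; columns are treated by conjugate transposition. Charge this step
\[
\chi=\av\big[(w-\br(G))\,1\{\br(G')=\br(G)\}\big].
\]
Fix $\tau$. Among the $\ell_\nu$ steps that lead from $G_{\nu'}$ to $G_\nu$, exactly $\ell_\nu-\br(G_\nu)+\br(G_{\nu'})$ leave the rank unchanged, and in each of them $w-\br(G)\ge w_\nu-\br(G_\nu)$. Hence $\av\mathbf f\le\sum\chi$, where the sum is over all steps.

Let $\mu_1\ge\dots\ge\mu_w$ and $\mu_1'\ge\dots\ge\mu_w'$ be the eigenvalues of $G^\dagger G$ and $G'^\dagger G'$. Let $\alpha_j$ and $\alpha_j'$ be $-\log_\rho\mu_j$ and $-\log_\rho\mu_j'$ clipped to $[0,1]$, and put $\alpha_0=0$. By interlacing, $\alpha_j'\ge\alpha_{j-1}$, and both ranks equal $j-1$ exactly when $\alpha_{j-1}<\tau\le\alpha_j'$. Therefore
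\begin{equation}\label{eq:chi}
\chi=\sum_{j=1}^w(w-j+1)(\alpha_j'-\alpha_{j-1})=\sum_{i=1}^w\Big(\sum_{j\le i}\alpha_j'-\sum_{j<i}\alpha_j\Big).
\end{equation}

Let $g_1,\dots,g_w$ be the coordinates of $g$ in an ordered orthonormal eigenbasis of $G^\dagger G$. In this basis, $G'^\dagger G'+\rho^{-1}I$ equals ${\rm diag}(\mu_j+\rho^{-1})+g^\dagger g$. By the rank-one determinant formula, its leading principal minor of order $i$ is at least $|g_i|^2\prod_{j<i}(\mu_j+\rho^{-1})$. By interlacing, the minor is at most $\prod_{j\le i}(\mu_j'+\rho^{-1})$.

Let $\Lambda$ be $2$ plus the sum of the squared moduli of all channel coefficients. Then $\mu_j+\rho^{-1}\ge\rho^{-\alpha_j}$ and $\mu_j'+\rho^{-1}\le\Lambda\rho^{-\alpha_j'}$. Multiplying the resulting bounds on $|g_i|^2$ and using \eqref{eq:chi}, we get
\[
\prod_{i=1}^w|g_i|^2\le\Lambda^{w^2}\rho^{-\chi}.
\]

Let $\Pi$ be the product of the $|g_i|^2$ over all steps. It follows that $\rho^{\av\mathbf f}\le\Lambda^{W}/\Pi$, where $W$ depends only on the tree. Each eigenbasis can be chosen as a function of coefficients appended earlier, so all the $g_i$ are independent $\mathcal{CN}(0,1)$ variables. Thus $1/\Pi$ has finite moments of all orders below $1$, and $\Lambda$ has finite moments of all orders. By H\"older's inequality, $(\Lambda^W/\Pi)^\theta$ has a finite mean $c_\theta$, which does not depend on $\rho$. Markov's inequality completes the proof.

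\section{Proof of Lemma~\ref{lem:key}}
\label{app:key}

Write $g_i=u_i-z\ge0$ and $e_i=z-x_i$. By hypothesis, both factors of each product $(\bx_i+c_i)(M-\bu_i+\bx_i)$ are nonnegative.

If $M\le0$, the left side of \eqref{eq:key} is at least $\frac12\av[\bu_1^2+\bu_2^2]\ge q(z)$, which suffices. If $M\ge1$ and $x_1\ge z$, it is at least
\[
\av\big[\bu_2^2-\bu_1\bu_2+\bu_1^2-\bu_1\bx_1+\bx_1^2+M\bx_1\big]\ge\tfrac12\av[\bu_2^2+\bx_1^2]+Mx_1\ge q(z)+Mz .
\]
The case $x_2\ge z$ is symmetric. So assume $e_1,e_2>0$, and put $P=e_1e_2$. By \eqref{eq:cross}, $g_1g_2\ge P$.

The quadratic part of the bracket in \eqref{eq:key} is
\[
\tfrac12\big[\bx_1^2+(\bu_1-\bx_1)^2+(\bu_1-\bu_2)^2+(\bu_2-\bx_2)^2+\bx_2^2\big].
\]
Apply Lemma~\ref{lem:q}.ii to each square, and then use $q(x_i)\ge q(z)-q(e_i)-2e_ix_i$ from Lemma~\ref{lem:q}.iii. Put
\[
\beta_i=e_i-c_i,\qquad \zeta=\beta_1+\beta_2-z,\qquad T=\tfrac12q(g_1-g_2)+\tfrac12\sum_{i=1}^2\big[q(e_i+g_i)-q(e_i)\big].
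\]
Note that $0\le x_i+c_i=z-\beta_i=\beta_{3-i}-\zeta$, so that $\beta_1,\beta_2\ge\zeta$. The left side of \eqref{eq:key} minus the right side is then at least
\begin{align}
&T-\sum_{i=1}^2e_i(x_i+c_i)+J(g_1+g_2)-M\zeta\nonumber\\
&\qquad=T-e_1\beta_2-e_2\beta_1+J(g_1+g_2)-(M-e_1-e_2)\zeta .\label{eq:gap}
\end{align}
We show that this is nonnegative. By Lemma~\ref{lem:q}.iv and the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:T}
T\ge\tfrac12\sum_ig_i(e_i+g_i)\ge2P,\qquad T\ge\tfrac12(g_1+g_2)\ge\sqrt P .
\end{equation}

Suppose first that $\zeta\le0$. We have $M\ge u_i-x_i=e_i+g_i$ for both $i$. Since $g_1g_2\ge e_1e_2$, either $g_1\ge e_2$ or $g_2\ge e_1$, and hence $M\ge e_1+e_2$. Also $e_1\beta_2+e_2\beta_1\le2P\le T$. So \eqref{eq:gap} is nonnegative.

Now let $\zeta>0$, and put $c=c_1+c_2$. Then
\[
P\ge\beta_1\beta_2+c\zeta\ge\zeta^2+c\zeta,\qquad g_1+g_2\ge2\sqrt P\ge2\zeta,\qquad e_1\beta_2+e_2\beta_1=P+\beta_1\beta_2-c_1c_2 .
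\]
Since $M\le3c+2J+1$, it suffices to prove that
\begin{equation}\label{eq:goal}
T\ge T_0\triangleq P+\beta_1\beta_2+(2c+1-\beta_1-\beta_2)\zeta .
\end{equation}

{\it Case 1} ($c=0$): Here $T_0=2P+(1-e_1-e_2)\zeta$. If $e_1+e_2\ge1$, then $T_0\le2P$. Otherwise $T_0\le2P+(1-2\sqrt P)\sqrt P=\sqrt P$. In both cases \eqref{eq:T} gives \eqref{eq:goal}.

{\it Case 2} ($\zeta\ge\frac12$): By Lemma~\ref{lem:q}.i,
\[
T\ge e_1g_1+e_2g_2+g_1^2-g_1g_2+g_2^2-\tfrac14\ge3P-\tfrac14 .
\]
Hence $T-T_0\ge\beta_1\beta_2+(\beta_1+\beta_2-1)\zeta-\frac14\ge3\zeta^2-\zeta-\frac14\ge0$.

{\it Case 3} ($c\ge1$ and $\zeta<\frac12$): By parts i and iv of Lemma~\ref{lem:q},
\[
q(e_i+g_i)-q(e_i)=2c_ig_i+q(\beta_i+g_i)-q(\beta_i)\ge2c_ig_i+g_i(\beta_i+g_i).
\]
Also
\[
c_1g_1+c_2g_2+\tfrac12|g_1-g_2|\ge(c-\tfrac12)\min_ig_i+\tfrac12\max_ig_i\ge\sqrt{(2c-1)P}.
\]
Together with $q(g_1-g_2)\ge|g_1-g_2|$, these give
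\[
T\ge\sqrt{(2c-1)P}+\sqrt{\beta_1\beta_2P}+P .
\]
Let $\gamma=\sqrt{1+c/\zeta}$, so that $\gamma>\sqrt{2c+1}$ and $\sqrt P\ge\gamma\zeta$. The function $y\mapsto\sqrt{y(y+c\zeta)}-y$ is increasing for $y>0$, and $\beta_1\beta_2\ge\zeta^2$. Hence $\sqrt{\beta_1\beta_2P}-\beta_1\beta_2\ge(\gamma-1)\zeta^2$. Using $\beta_1+\beta_2\ge2\zeta$ and $(\gamma+1)\zeta=c/(\gamma-1)$, we obtain
\[
\frac{T-T_0}\zeta\ge\gamma\sqrt{2c-1}+\frac c{\gamma-1}-2c-1 .
\]
Since $(\gamma-1)+c/(\gamma-1)\ge2\sqrt c$, the right side is at least
\[
\big(\sqrt{2c-1}-1\big)\sqrt{2c+1}+2\sqrt c-2c=\frac{2c-1}{2\sqrt c+\sqrt{2c+1}}-\frac1{2c+\sqrt{4c^2-1}}.
\]
For $c\ge1$, the first fraction has a numerator at least as large as that of the second, and a denominator at most as large. This proves \eqref{eq:goal} and the lemma.

\section{Proof of Lemma~\ref{lem:KV}}
\label{app:KV}

For $m\ge n$, Theorem~3 of \cite{KV} states that $d^*(r)$ is the minimum of
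\begin{align*}
F={}&\sum_i(m+n+2k-2i+1)\alpha_i+\sum_j(m+k-2j+1)\beta_j+\sum_l(n+k-2l+1)\delta_l-2kn\\
&+\sum_{i+j\le m}(1-\alpha_i-\beta_j)^++\sum_{i+l\le n}(1-\alpha_i-\delta_l)^+ .
\end{align*}
The minimum is over nondecreasing sequences $\alpha,\beta,\delta$ in $[0,1]$, of lengths $n$, $\min\{m,k\}$ and $\min\{n,k\}$. They are subject to $\alpha_i+\beta_j\ge1$ for $i+j>m$, to $\alpha_i+\delta_l\ge1$ for $i+l>n$, and to $R(a,b,s)\le r$, where $a=\sum(1-\alpha_i)$, $b=\sum(1-\beta_j)$ and $s=\sum(1-\delta_l)$.

Define
\[
\ba=\#\{i:\alpha_i<\tau\},\qquad \bb=\#\{j:\beta_j<1-\tau\},\qquad \bs=\#\{l:\delta_l<1-\tau\}.
\]
Their means are $a,b,s$. The first two constraints say exactly that $(\ba,\bb,\bs)\in\mathcal P$ for almost all $\tau$. Under these constraints the last two sums in $F$ are $\av[\ba\bb]$ and $\av[\ba\bs]$. Summing arithmetic progressions shows that the first line of $F$ is
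\[
\av\big[(m-\ba)(n-\ba)-2k\ba+(m-\bb)(k-\bb)+(n-\bs)(k-\bs)\big].
\]
Hence $F=\av f(\ba,\bb,\bs)$. The quadratic part of $f$ is $\frac12[b^2+s^2+(a+b)^2+(a+s)^2]$, so Lemma~\ref{lem:q}.ii gives $F\ge\Phi(a,b,s)$.

Conversely, let $(a,b,s)\in\mathcal P$. Round its coordinates with a common threshold, as in the Lov\'asz extension \cite{Lov}:
\[
\ba=\lfloor a+\tau\rfloor,\qquad \bb=-\lfloor\tau-b\rfloor,\qquad \bs=-\lfloor\tau-s\rfloor .
\]
These have means $a,b,s$, and each of $\ba,\bb,\bs,\ba+\bb,\ba+\bs$ is the floor or the ceiling of its mean. So the rounded point lies in $\mathcal P$, and $\av f(\ba,\bb,\bs)=\Phi(a,b,s)$. Since $\ba$ is nondecreasing and $\bb,\bs$ are nonincreasing in $\tau$, they arise almost everywhere from sequences $\alpha,\beta,\delta$ as above. Both claims follow.

\section{Proof of Theorem~\ref{thm:kappa}}
\label{app:kappa}

Here $\phi(z)=q(z)+(k+\Delta)z$. A direct calculation shows that
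\begin{equation}\label{eq:equiv}
k\le\kappa_j\iff j(j+\Delta)\ge\phi(z_j).
\end{equation}

\subsection{Necessity}

At the integer point $(n-j,\min\{k,j+\Delta\},\min\{k,j\})\in\mathcal P$ we have $\Phi=j(j+\Delta)$ and $R\le n-j+h(j+\Delta,j)=n-z_j$. So $d^*(n-z_j)\le j(j+\Delta)$. By \eqref{eq:equiv}, this is less than $d^{\rm FD}(n-z_j)$ if $k>\kappa_j$.

\subsection{Sufficiency}

Let $k\le\kappa(m,n)$. We must show that $\Phi\ge\phi(n-R)$ on $\mathcal P$. The function $n-R$ is nonnegative and convex there, so $\phi(n-R)$ is convex. By the second part of Lemma~\ref{lem:KV}, it suffices to prove $f\ge\phi(n-R)$ at integer points $(a,b,s)$. If $b<s$, exchanging $b$ and $s$ keeps the point in $\mathcal P$, preserves $R$ and lowers $f$ by $\Delta(s-b)$. So assume $b\ge s$.

Put $v=n-a-s\ge0$ and $\zeta=s-h(b,s)\le s/2$, so that $n-R=v+\zeta$. Then
\begin{align*}
f&=s(s+\Delta)+v(v+s+k+\Delta)+(v+s+\Delta-b)(k-b),\\
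\phi(v+\zeta)&=\phi(\zeta)+v(v+2\zeta+k+\Delta).
\end{align*}
With $U=(s+\Delta-b)^+$ and $V=k-b\ge0$, it is therefore enough to prove that
\begin{equation}\label{eq:last}
s(s+\Delta)+UV\ge\phi(\zeta).
\end{equation}
This is trivial for $s=0$. Let $1\le s\le n$, so that $\zeta=s^2/(b+s)$.

{\it Case 1} ($U=0$): Then $\zeta\le z_s$, and \eqref{eq:last} follows from \eqref{eq:equiv} with $j=s$.

{\it Case 2} ($U\ge1$ and $4V\ge s+k+\Delta$): We have
\[
0\le\zeta-z_s=\frac{Us^2}{(b+s)(2s+\Delta)}\le\frac U4 .
\]
The slope of $\phi$ on $[0,s/2]$ is at most $s+k+\Delta$. Hence $\phi(\zeta)\le\phi(z_s)+UV$, and \eqref{eq:equiv} again gives \eqref{eq:last}.

{\it Case 3} ($U\ge1$ and $4V\le s+k+\Delta-1$): Here $s\le b\le s+\Delta-1$, so $\Delta\ge1$. We claim that $V\le\Delta+(s-1)/2$. Substituting $k=b+V$ gives $3V\le2(s-1)+2\Delta$, which implies the claim if $s-1\le2\Delta$. If $s-1>2\Delta$, then $1\le\Delta\le n$, so $k\le\frac{14}3\Delta$ by \eqref{eq:kbounds}. In that case
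\[
4V\le s-1+\tfrac{17}3\Delta\le2(s-1)+4\Delta,
\]
and the claim holds again. Now \eqref{eq:ratio} and $b\ge s$ give
\[
\frac{\phi(\zeta)}\zeta\le\frac{s+1}2+\Delta+b+V\le b+s+2\Delta\le\frac{(s+\Delta)(b+s)}s=\frac{s(s+\Delta)}\zeta .
\]
This proves \eqref{eq:last} and the theorem.

\end{document}
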